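\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Nonnegative quartics with local functional equations]
{Nonnegative quartic forms with local functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an irreducible nonnegative quartic form on a Euclidean space satisfies a local functional equation with itself if and only if it is a multiple of $|x|^4+F$, where $F$ is the Cartan--M\"unzner polynomial of an isoparametric hypersurface with four principal curvatures. This classifies such forms in any number of variables. Exactly two of them, in $10$ and $20$ variables, are neither Clifford quartic forms nor relative invariants of prehomogeneous vector spaces.
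\end{abstract}

\maketitle

\section{Introduction}

Let $f\neq 0$ be a nonnegative form of degree $d$ on the Euclidean space $\RR^n$. The power $f^s$ extends to a tempered distribution depending meromorphically on $s\in\CC$ \cite{At}. We say that $f$ satisfies the \emph{local functional equation} if
\begin{equation}\label{eq:LFE}
  \widehat{f^s}=\gamma(s)\,f^{-s-n/d}
\end{equation}
for a meromorphic function $\gamma$, where the Fourier transform has kernel $e^{-2\pi i\ip{x,y}}$. The classical example is $|x|^2$. Further examples come from M.~Sato's theory of \emph{relative invariants of prehomogeneous vector spaces}, that is, of forms preserved up to scalars by a subgroup of $\GL_n(\CC)$ with a dense orbit; see \cite{Ki}.

Equation \eqref{eq:LFE} has an algebraic counterpart. The form $f$ is \emph{homaloidal} if its polar map $[x]\mapsto[\nabla f(x)]$ is birational, or equivalently, if $\iota=\frac1d\nabla\log f$ is a birational self-map of $\CC^n$. Then $f_*=1/(f\circ\iota^{-1})$ is the \emph{multiplicative Legendre transform} of $f$; it agrees with that of \cite{EKP} up to a constant. We call $f$ \emph{self-dual} if it is homaloidal and $f_*=f$.

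P.~Etingof, D.~Kazhdan, and A.~Polishchuk \cite[\S3.4]{EKP} asked whether a homaloidal form whose transform $f_*$ is a polynomial must be a relative invariant of a prehomogeneous vector space. This is true for cubics, by their work and that of P.-E.~Chaput and P.~Sabatino \cite{CS}. D.~Wei \cite[Theorem~11.1]{We} recently proved it for irreducible complete hyperbolic polynomials of any degree.

In degree four the situation is different. J.~Faraut and A.~Kor\'anyi \cite[Chapter~XVI]{FK} found non-prehomogeneous quartics with local functional equations; see also \cite{Cl}. T.~Kogiso and F.~Sato \cite{KS} extended these to the \emph{Clifford quartic forms}
\[
  \sum_{i=1}^{p}\ip{S_ix,x}^2-\sum_{i=p+1}^{p+q}\ip{S_ix,x}^2 .
\]
Here the $S_i$ are symmetric involutions, which anticommute within each sum and commute across the two sums. They proved that these forms have local functional equations and polynomial Legendre transforms, and so answered the above question negatively. They also posed the problem of characterizing the polynomials which satisfy a local functional equation.

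In this paper, we solve this problem for irreducible nonnegative quartics and the equation \eqref{eq:LFE}. The answer comes from differential geometry. By H.~F.~M\"unzner \cite{Mu}, an isoparametric family of hypersurfaces with four distinct principal curvatures in the unit sphere $S\subset\RR^n$ consists of the level sets of a quartic form $F$ such that
\begin{equation}\label{eq:CM}
  |\nabla F|^2=16|x|^6,\qquad \Delta F=8(m_2-m_1)|x|^2 .
\end{equation}
Here $m_1,m_2\geq1$ are the multiplicities, and $n=2(m_1+m_2+1)$. The family determines $F$ up to sign, and we call $F$ a \emph{Cartan--M\"unzner quartic}.

We say that $f$ is \emph{normalized} if its maximum on $S$ is $1$. Rescaling $f$ does not affect the validity of \eqref{eq:LFE}. The main result is the following.

\begin{thm}\label{mainthm}
Let $f$ be a normalized nonnegative quartic form on $\RR^n$. Then $f$ is self-dual if and only if, after an orthogonal change of coordinates, $f=h$ or $f=|x|^4-h$ for one of the following forms $h$.
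\begin{enumerate}
\item[\textup{(I)}] $h(x)=\sum_{i=0}^m\ip{P_ix,x}^2$, where $m\geq0$ and $P_0,\dots,P_m$ are pairwise anticommuting symmetric involutions.
\item[\textup{(II)}] $h(\omega)=|\omega\wedge\omega|^2$ on $\bigwedge^2\RR^5=\RR^{10}$.
\item[\textup{(III)}] $h(\omega)=|\omega\wedge\omega|^2$ on $\bigwedge^2\CC^5=\RR^{20}$.
\end{enumerate}
If $f$ is irreducible over $\RR$, then the following are equivalent: $f$ is self-dual; $f$ satisfies the local functional equation; $2f-|x|^4$ is a Cartan--M\"unzner quartic.
\end{thm}

In case (I), both $h$ and $|x|^4-h$ are Clifford quartic forms, and their self-duality and functional equations are due to \cite{FK}, \cite{KS}. The forms (II) and (III) are familiar in isoparametric geometry (see B.~Solomon \cite{So}, and J.~Ge and Z.~Tang \cite{GT}), but their duality properties appear to be new. They lie outside both known classes.

\begin{thm}\label{thm:sporadic}
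The forms $h$ in \textup{(II)} and \textup{(III)} are irreducible over $\CC$, are self-dual, and satisfy the local functional equation. Neither of them is a relative invariant of a prehomogeneous vector space, or is equivalent under $\GL_n(\CC)$ to a Clifford quartic form. Every other form $f$ listed in Theorem~\ref{mainthm} is a Clifford quartic form or a relative invariant of a prehomogeneous vector space.
\end{thm}

The completeness of the list rests on the classification of isoparametric hypersurfaces, which was finished by Q.-S.~Chi \cite{Ch}. The three equivalences, and the properties of (II) and (III), are independent of it. We do not settle the characterization problem for quartics which change sign, or for functional equations relating two different forms.

The plan of the paper is as follows. In \S\ref{sec:eikonal}, we restrict $f$ to planes through its maximum points and show that self-duality is equivalent to an eikonal equation (Proposition~\ref{prop:eikonal}). In \S\ref{sec:fourier}, we deduce self-duality from \eqref{eq:LFE}. We then prove \eqref{eq:LFE}, with an explicit gamma factor, for all Cartan--M\"unzner quartics at once (Proposition~\ref{prop:gamma}). In \S\ref{sec:exceptional}, we read off the symmetries of (II) and (III) from their singular loci, and complete the proofs of both theorems.

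\section{Polar maps, maximum points, and the eikonal equation}
\label{sec:eikonal}

In this section and the next, $f$ is a normalized nonnegative quartic form. We set
\[
  T=\tfrac14\nabla f,\qquad M=\{e\in S\mid f(e)=1\},
\]
so that $\iota=T/f$. The differential $dT_x$ is symmetric, and Euler's formula gives
\[
  \ip{T(x),x}=f(x),\qquad dT_x(x)=3T(x).
\]
In particular, $T(e)=e$ for $e\in M$. We write $\nabla_S$ and $\Delta_S$ for the gradient and the Laplacian on $S$. Our aim is the following criterion.

\begin{prop}\label{prop:eikonal}
The following conditions are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $f$ is self-dual.
\item[\textup{(b)}] $f$ is homaloidal, $f_*$ is a polynomial, and $f_*\leq1$ on $S$.
\item[\textup{(c)}] $f$ satisfies the equation
\begin{equation}\label{eq:eikonal}
  |\nabla f|^2=16|x|^2f .
\end{equation}
\end{enumerate}
\end{prop}

Note that \eqref{eq:eikonal} is equivalent to $|\nabla_Sf|^2=16f(1-f)$ on $S$.

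\subsection{Inverse of the polar map}

The first part of the next lemma is essentially contained in \cite[\S3.3]{EKP}.

\begin{lem}\label{lem:inverse}
\textup{(1)} Assume that $f$ is homaloidal and that $f_*$ is a polynomial. Then $f_*$ is a nonnegative real quartic form, and $T_*=\frac14\nabla f_*$ satisfies
\begin{equation}\label{eq:inverse}
  T_*(T(x))=f(x)^2x .
\end{equation}

\textup{(2)} Assume that $T(T(x))$ is proportional to $x$ for every $x$. Then $f$ is self-dual.
\end{lem}

\begin{proof}
(1) The map $\iota$ is defined over $\RR$ and is homogeneous of degree $-1$, and the same holds for its inverse. Hence $f_*=1/(f\circ\iota^{-1})$ is a real quartic form which is positive at a general real point. Differentiating $f_*(T(x))=f(x)^3$, we get
\[
  dT_x\bigl(T_*(T(x))\bigr)=3f(x)^2\,T(x)=dT_x\bigl(f(x)^2x\bigr).
\]
Since $T$ is dominant, $dT_x$ is invertible for general $x$. This gives \eqref{eq:inverse}.

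(2) Write $T(T(x))=c(x)x$ with a rational function $c$, and set $\varphi=f\circ T$. Then
\[
  \varphi=\ip{T(T(x)),T(x)}=cf,\qquad \nabla\varphi=4\,dT_x(cx)=3c\,\nabla f .
\]
Thus $\varphi/f^3$ is constant, and its value on $M$ is $1$. Therefore $f\circ T=f^3$ and $c=f^2$. These identities say that $f\circ\iota=1/f$ and $\iota\circ\iota=\mathrm{id}$.
\end{proof}

\subsection{Planes through a maximum point}

We expand $f$ at a point of $M$, as is done for Cartan--M\"unzner polynomials in \cite{OT}. The following lemma is where nonnegativity and the degree are used.

\begin{lem}\label{lem:plane}
Let $p$ be a quartic form with $0\leq p\leq|x|^4$, and let $e\in S$ satisfy $p(e)=1$. Let $A$ be the restriction to $e^\perp$ of one quarter of the Hessian of $p$ at $e$. Then the eigenvalues of $A$ lie in $[-1,1]$. If $v\in e^\perp$ is a unit vector with $Av=-v$, then
\[
  p(ae+bv)=(a^2-b^2)^2\qquad(a,b\in\RR).
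\]
\end{lem}

\begin{proof}
We have $\nabla p(e)=4e$. So $e$ is an eigenvector of the Hessian, which therefore preserves $e^\perp$. For a unit vector $v\in e^\perp$ with $Av=\lambda v$, we can write
\[
  p(e+tv)=1+2\lambda t^2+\mu t^3+\nu t^4,\qquad \nu=p(v)\leq1 .
\]
The bound $p(e+tv)\leq(1+t^2)^2$ gives $\lambda\leq1$. Moreover,
\[
  0\leq\tfrac12\bigl(p(e+v)+p(e-v)\bigr)=1+2\lambda+\nu\leq2+2\lambda ,
\]
so $\lambda\geq-1$. If $\lambda=-1$, then $\nu=1$ and $p(e+v)=p(e-v)=0$, whence $\mu=0$.
\end{proof}

\begin{lem}\label{lem:M}
Assume \textup{(b)} of Proposition~\ref{prop:eikonal}. Let $e\in M$ and $A=dT_e|_{e^\perp}$. Then $e^\perp=E_+\oplus E_-$, where $E_\pm=\ker(A\mp1)$. Near $e$, the set $M$ is a submanifold of $S$ with tangent space $E_+$ at $e$.
\end{lem}

\begin{proof}
Since $T(e)=e$, we have $f_*(e)=1$. Hence Lemma~\ref{lem:plane} applies to both $f$ and $f_*$ at $e$. Set $A_*=(dT_*)_e|_{e^\perp}$. As $df_e$ vanishes on $e^\perp$, differentiating \eqref{eq:inverse} at $e$ gives $A_*A=1$. Both $A$ and $A^{-1}$ have their eigenvalues in $[-1,1]$, so these eigenvalues are $\pm1$.

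The Hessian of $1-f|_S$ at $e$ is $4(1-A)$. It is positive definite on $E_-$ and has kernel $E_+$. By the analytic splitting lemma, there are analytic coordinates $(u,w)$ on $S$, centered at $e$, such that
\[
  1-f=|w|^2+\psi(u).
\]
Here $\{w=0\}$ is tangent to $E_+$, and $\psi\geq0$ vanishes to order at least $3$. For $x\in S$ near $e$, condition (b) gives
\[
  \frac1{f(x)}=f_*(\iota(x))\leq|\iota(x)|^4=\Bigl(1+\frac{|\nabla_Sf(x)|^2}{16f(x)^2}\Bigr)^2 .
\]
Hence $1-f\leq C|\nabla_Sf|^2$ near $e$, for a constant $C$. Restricting to $w=0$, we obtain $0\leq\psi\leq C'|\nabla\psi|^2$. If $\psi$ had finite vanishing order $k\geq3$, this would give $\psi=O(|u|^{2k-2})$ with $2k-2>k$, a contradiction. Thus $\psi=0$, and $M=\{w=0\}$ near $e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eikonal}]
Clearly (a) implies (b).

Assume (b). Equation \eqref{eq:eikonal} holds on $M$. Let $x\in S\setminus M$, let $e\in M$ be a point nearest to $x$, and let $\theta=\dist(x,M)$ be the spherical distance. Since $M=-M$, we have $x\neq\pm e$. So $x=e\cos\theta+v\sin\theta$ for a unit vector $v\in e^\perp$ orthogonal to the tangent space of $M$ at $e$. By Lemma~\ref{lem:M}, $v\in E_-$. By Lemma~\ref{lem:plane},
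\begin{equation}\label{eq:circle}
  f(e\cos\tau+v\sin\tau)=\cos^22\tau\qquad(\tau\in\RR).
\end{equation}
It follows that $f=\cos^2(2\dist(\,\cdot\,,M))$ on all of $S$. The distance function is $1$-Lipschitz, so $|\nabla_Sf(x)|\leq2|\sin4\theta|$. Differentiating \eqref{eq:circle} at $\tau=\theta$ gives the opposite inequality. Hence
\[
  |\nabla_Sf(x)|^2=4\sin^24\theta=16f(x)(1-f(x)),
\]
which proves (c).

Assume (c). If $f=|x|^4$, then (a) is clear. Otherwise, $U=\{x\in S\mid0<f(x)<1\}$ is dense in $S$. Define $\theta\colon U\to(0,\pi/4)$ by $f=\cos^22\theta$. Then $|\nabla_S\theta|=1$, so the integral curves of $\nabla_S\theta$ are arcs of great circles. Let $x\in U$, and let $\Pi$ be the plane of the arc through $x$. In suitable orthonormal coordinates $(a,b)$ on $\Pi$, we have $f=(a^2-b^2)^2$ and $T\in\Pi$ along the arc. These are homogeneous polynomial conditions, so they hold on all of $\Pi$. Thus $T(a,b)=(a^2-b^2)(a,-b)$, and $T(T(x))=f(x)^2x$. By density this holds for every $x$, and (a) follows from Lemma~\ref{lem:inverse}(2).
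\end{proof}

\begin{rem}
Whenever $f$ is homaloidal and $f_*$ is a polynomial, we have $f_*=1$ on $M$, and so $\max_Sf_*\geq1$. Proposition~\ref{prop:eikonal} says that equality holds exactly for the self-dual forms.
\end{rem}

\subsection{Solutions of the eikonal equation}

Set $F=2f-|x|^4$. By Euler's formula,
\[
  |\nabla F|^2-16|x|^6=4\bigl(|\nabla f|^2-16|x|^2f\bigr).
\]
Thus \eqref{eq:eikonal} is the first equation of \eqref{eq:CM}; compare \cite[\S2]{GT}. Replacing $F$ by $-F$, we see that \eqref{eq:eikonal} is preserved by $f\mapsto|x|^4-f$. When $n=2(m_1+m_2+1)$, the second equation of \eqref{eq:CM} reads
\begin{equation}\label{eq:laplace}
  \Delta f=8(m_2+1)|x|^2 .
\end{equation}

V.~G.~Tkachev \cite{Tk1}, \cite{Tk2} classified the real quartic forms $F$ with $|\nabla F|^2=16|x|^6$. Such a form is either a Cartan--M\"unzner quartic, or equals $\pm(|x|^4-8|u|^2|v|^2)$ for an orthogonal decomposition $x=(u,v)$, where one summand may be zero. Together with Proposition~\ref{prop:eikonal}, this gives the following.

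\begin{cor}\label{cor:CM}
Let $f$ be self-dual. Then either $2f-|x|^4$ is a Cartan--M\"unzner quartic, or $f$ is one of the reducible forms $(|u|^2-|v|^2)^2$ and $4|u|^2|v|^2$.
\end{cor}

The two reducible forms are $h$ and $|x|^4-h$ for $h$ as in (I) with $m=0$.

\begin{ex}\label{ex:h}
We recall why the forms $h$ of Theorem~\ref{mainthm} satisfy \eqref{eq:eikonal}. In case (I), we have $\nabla h=4\sum\ip{P_ix,x}P_ix$, and the vectors $P_ix$ are orthogonal of length $|x|$.

In cases (II) and (III), the vectors $e_{ij}=e_i\wedge e_j$ with $i<j$ are orthonormal, and similarly for higher exterior powers. The group $\mathrm{SO}(5)$, respectively $\mathrm{SU}(5)$, preserves $h$ and moves any $\omega$ to
\begin{equation}\label{eq:normal}
  \omega=a\,e_{12}+b\,e_{34}\qquad(a,b\in\RR).
\end{equation}
At this point $h=4a^2b^2$ and $\nabla h=8ab(b\,e_{12}+a\,e_{34})$. So $h$ is normalized and satisfies \eqref{eq:eikonal}.

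Moreover $h=4\sum_{i=1}^5|\mathrm{Pf}_i|^2$, where the $\mathrm{Pf}_i$ are the Pfaffians of the principal $4\times4$ submatrices of $\omega$. They are harmonic, and each coordinate $\omega_{jk}$ occurs in three of them. Hence $\Delta h=24|\omega|^2$ in case (II) and $\Delta h=48|\omega|^2$ in case (III). Thus \eqref{eq:laplace} holds with $(m_1,m_2)=(2,2)$ and $(4,5)$, respectively.
\end{ex}

\section{Fourier transforms of complex powers}
\label{sec:fourier}

In this section, we compare the local functional equation with the conditions of \S\ref{sec:eikonal}.

\subsection{From the functional equation to self-duality}

The next argument is a simple form of the semiclassical limit used in \cite[\S2]{EKP}.

\begin{prop}\label{prop:necessary}
If $f$ satisfies the local functional equation, then $f$ is self-dual.
\end{prop}

\begin{proof}
Write $f_i=\partial_if$. For real $s>1$, the function $f^s$ is of class $C^1$, and
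\[
  \partial_j(f_if^s)-\partial_i(f_jf^s)=0 .
\]
Taking Fourier transforms, we find that $L_{ij}=x_jf_i(\partial)-x_if_j(\partial)$ annihilates $\widehat{f^s}$. Since $\gamma$ is not identically zero, \eqref{eq:LFE} shows that $L_{ij}f^\sigma=0$ on $\{f>0\}$ for infinitely many $\sigma$.

At each point of $\{f>0\}$, the expression $f^{3-\sigma}L_{ij}f^\sigma$ is a polynomial in $\sigma$ of degree at most $3$. Its coefficient of $\sigma^3$ is $x_jf_i(\nabla f)-x_if_j(\nabla f)$, which must therefore vanish identically. Hence $T(T(x))$ is proportional to $x$, and Lemma~\ref{lem:inverse}(2) applies.
\end{proof}

\subsection{Gamma factor}

For the converse, only the differential equations are needed.

\begin{prop}\label{prop:gamma}
Assume that $f$ satisfies \eqref{eq:eikonal} and \eqref{eq:laplace}, where $m_1,m_2\geq1$ and $n=2(m_1+m_2+1)$. Then \eqref{eq:LFE} holds with
\[
  \gamma(s)=\Bigl(\frac2\pi\Bigr)^{4s+n/2}\,
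  \frac{\Gamma\bigl(s+\frac{m_2+1}2\bigr)\,\Gamma\bigl(s+\frac n4\bigr)}
       {\Gamma(-s)\,\Gamma\bigl(-s-\frac{m_1}2\bigr)} .
\]
\end{prop}

Set $t=f|_S$, $\alpha=(m_2+1)/2$, and $\beta=(m_1+1)/2$, so that $\alpha+\beta=n/4+1/2$. We first expand $t^s$ in spherical harmonics. This uses the well-known fact that $\Delta_S$ acts as a Jacobi operator on functions of an isoparametric function.

\begin{lem}\label{lem:jacobi}
The function $t^s$ extends to a meromorphic family of distributions on $S$ with only real poles. There are spherical harmonics $Y_j$ of degree $4j$, independent of $s$, such that for non-real $s$ we have, as distributions,
\begin{equation}\label{eq:expansion}
  t^s=\sum_{j\geq0}c_j(s)Y_j,\qquad
  c_j(s)=\frac{\Gamma(j-s)\,\Gamma(s+\alpha)}{\Gamma(-s)\,\Gamma\bigl(j+s+\frac n4+\frac12\bigr)} .
\end{equation}
\end{lem}

\begin{proof}
We have $|\nabla_St|^2=16t(1-t)$ and $\Delta_St=\Delta f-4(n+2)t=16(\alpha-(\alpha+\beta)t)$. Hence
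\[
  \Delta_S\,\varphi(t)=16\bigl(t(1-t)\varphi''(t)+(\alpha-(\alpha+\beta)t)\varphi'(t)\bigr)
\]
for $\varphi\in C^2[0,1]$. In particular,
\begin{equation}\label{eq:recursion}
  \Delta_S\,t^{s+1}=16(s+1)\bigl((s+\alpha)t^s-(s+\alpha+\beta)t^{s+1}\bigr)
\end{equation}
for $\re s>1$ and for $s=0,1$. Solving \eqref{eq:recursion} for $t^s$ gives the meromorphic continuation, with real poles.

Integrating \eqref{eq:recursion} over $S$ for $s=0,1,2,\dots$, we see that $t$ has the moments of a beta distribution. So the image under $t$ of the surface measure is a multiple of $\rho(t)\,dt$, where $\rho(t)=t^{\alpha-1}(1-t)^{\beta-1}$. The Jacobi polynomials
\[
  p_j(t)=\rho(t)^{-1}\frac{d^j}{dt^j}\bigl(\rho(t)\,t^j(1-t)^j\bigr)
\]
form an orthogonal basis of $L^2([0,1],\rho\,dt)$. Their differential equation gives
\[
  \Delta_S\,p_j(t)=-16j(j+\alpha+\beta-1)\,p_j(t)=-4j(4j+n-2)\,p_j(t).
\]
Thus $p_j(t)$ is a spherical harmonic of degree $4j$. For $\re s>0$, integrating by parts $j$ times, we get
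\[
  \int_0^1t^sp_j\rho\,dt
  =\frac{\Gamma(j-s)}{\Gamma(-s)}\int_0^1t^{s+\alpha-1}(1-t)^{\beta+j-1}dt
  =\Gamma(\beta+j)\,c_j(s).
\]
This proves \eqref{eq:expansion} in $L^2(S)$ for $\re s>0$, with $Y_j=\Gamma(\beta+j)\,p_j(t)/\int_0^1p_j^2\rho\,dt$. By analytic continuation, the spherical harmonic components of $t^s$ are given by the same formula for all non-real $s$. A distribution on $S$ is the sum of its components, so \eqref{eq:expansion} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
It suffices to treat non-real $s$ in the strip $-n/4<\re s<0$. Then $s'=-s-n/4$ lies in the same strip.

For $\re s>-n/4$, the map $\Phi\mapsto\int_0^\infty r^{4s+n-1}\Phi(r\,\cdot\,)\,dr$ sends the Schwartz space continuously to $C^\infty(S)$. Its transpose $u\mapsto|x|^{4s}u(x/|x|)$ takes distributions on $S$ continuously to tempered distributions. It takes $t^s$ to $f^s$; this is clear for $\re s>0$ and follows in general by continuation. Hence we may transform the series $f^s=\sum_jc_j(s)|x|^{4s}Y_j(x/|x|)$ term by term.

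By Bochner's formula \cite[Chapter~IV, Theorem~4.1]{SW}, the Fourier transform of $|x|^{4s}Y_j(x/|x|)$ is $b_j(s)|x|^{4s'}Y_j(x/|x|)$, where
\begin{align*}
  b_j(s)&=\pi^{-4s-n/2}\,\frac{\Gamma\bigl(2j+2s+\frac n2\bigr)}{\Gamma(2j-2s)}\\
  &=\Bigl(\frac2\pi\Bigr)^{4s+n/2}\,
  \frac{\Gamma\bigl(j+s+\frac n4\bigr)\,\Gamma\bigl(j+s+\frac n4+\frac12\bigr)}
       {\Gamma(j-s)\,\Gamma\bigl(j-s+\frac12\bigr)}
\end{align*}
by the duplication formula. Since $s'+\alpha=-s-m_1/2$, we also have
\[
  c_j(s')=\frac{\Gamma\bigl(j+s+\frac n4\bigr)\,\Gamma\bigl(-s-\frac{m_1}2\bigr)}
               {\Gamma\bigl(s+\frac n4\bigr)\,\Gamma\bigl(j-s+\frac12\bigr)} .
\]
Therefore $b_j(s)c_j(s)=\gamma(s)c_j(s')$ for every $j$. Summing over $j$, we obtain $\widehat{f^s}=\gamma(s)f^{s'}$.
\end{proof}

\begin{cor}\label{cor:cayley}
In the setting of Proposition~\ref{prop:gamma},
\[
  f(\partial)f^{s+1}=256\,(s+1)\Bigl(s+\frac{m_2+1}2\Bigr)\Bigl(s+\frac{m_1+2}2\Bigr)\Bigl(s+\frac n4\Bigr)f^s .
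\]
\end{cor}

\begin{proof}
The Fourier transform of the left side is $(2\pi)^4\gamma(s+1)f^{-s-n/4}$. So the left side equals $(2\pi)^4\gamma(s+1)\gamma(s)^{-1}f^s$.
\end{proof}

\section{Exceptional quartics and the classification}
\label{sec:exceptional}

\subsection{Singular loci and symmetries}

In this subsection, we prove the following.

\begin{prop}\label{prop:nonPV}
The forms $h$ in \textup{(II)} and \textup{(III)} are irreducible over $\CC$, and are not relative invariants of any prehomogeneous vector space.
\end{prop}

Let $W=\CC^5$, and identify $\bigwedge^4W$ with $W^*$ by the standard volume form. We set
\[
  \kappa\colon{\textstyle\bigwedge^2}W\to W^*,\qquad\kappa(\omega)=\omega\wedge\omega .
\]
Then $D=\kappa^{-1}(0)$ is the $7$-dimensional cone over the Grassmannian $\mathrm{Gr}(2,5)$, and its only singular point is the origin. The complement of $D$ is a single $\GL(W)$-orbit, which $\kappa$ maps equivariantly onto $W^*\setminus\{0\}$. Hence $\kappa$ is surjective, and is a submersion outside $D$. We define $\kappa'\colon\bigwedge^2W^*\to W$ and $D'$ in the same way.

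By W.-L.~Chow \cite{Cho}, every automorphism of $\mathrm{Gr}(2,5)$ is induced by $\GL(W)$. Thus every linear automorphism of $\bigwedge^2W$ preserving $D$ has the form $\bigwedge^2g$ with $g\in\GL(W)$.

\begin{proof}[Proof of Proposition~\ref{prop:nonPV}]
Let $G\subset\GL_n(\CC)$ be the identity component of the group preserving $h$ up to scalars. It preserves each irreducible component of $Z=\{dh=0\}\subset\CC^n$. We show that $Z$ has codimension at least $3$, which implies that $h$ is irreducible. We also find a nonconstant $G$-invariant rational function, which rules out a dense orbit.

In case (II), the complexification of $h$ is $Q\circ\kappa$, where $Q$ is the standard quadratic form on $W^*$. Since $Q$ is nondegenerate and $\kappa$ is a submersion outside $D$, we have $Z=D$, of codimension $3$. So every element of $G$ has the form $\bigwedge^2g$. As $\kappa$ is surjective, $g$ preserves $Q$ up to a scalar, that is, $g$ is a multiple of an orthogonal transformation. Hence
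\[
  h(\omega)\Big/\Bigl(\sum_{i<j}\omega_{ij}^2\Bigr)^2
\]
is $G$-invariant. Its value at \eqref{eq:normal} is $4a^2b^2/(a^2+b^2)^2$, so it is nonconstant.

In case (III), the complexification is
\[
  h(\omega,\eta)=\ip{\kappa(\omega),\kappa'(\eta)}=\kappa(\omega)\wedge\eta\wedge\eta
  \quad\text{on }\ {\textstyle\bigwedge^2}W\oplus{\textstyle\bigwedge^2}W^*,
\]
and the real points are the pairs $(\omega,\bar\omega)$. Clearly $D\times D'\subset Z$. Let $(\omega,\eta)\in Z$ with $\omega\notin D$. Differentiating in $\eta$ gives $\kappa(\omega)\wedge\eta=0$, so $\eta$ lies in the $4$-dimensional space $\kappa(\omega)\wedge W^*$. These pairs thus form a set of dimension at most $14$, and the same holds for the pairs with $\eta\notin D'$. Therefore $Z$ has codimension $6$, and $D\times D'$ is one of its components.

The group $G$ preserves $D\times D'$. Being connected, it preserves each of the components $D\times\{0\}$ and $\{0\}\times D'$ of the singular locus of $D\times D'$, and their linear spans. So its elements have the form $(\bigwedge^2g,\bigwedge^2g')$ with $g\in\GL(W)$ and $g'\in\GL(W^*)$. Since $\kappa$ and $\kappa'$ are surjective, $(g,g')$ preserves the pairing of $W$ and $W^*$ up to a scalar. Thus $g'=c\cdot{}^tg^{-1}$ for some $c\in\CC^*$. Such an element multiplies $h$ by $c^4$ and the pairing $\ip{\omega,\eta}$ by $c^2$. Hence $h/\ip{\omega,\eta}^2$ is $G$-invariant, and it is nonconstant as before.
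\end{proof}

\begin{ex}\label{ex:PV}
In contrast, the complementary forms $|\omega|^4-h$ are relative invariants of prehomogeneous vector spaces. Their value at \eqref{eq:normal} is $(a^2-b^2)^2$.

In case (II), the spin representation identifies $\bigwedge^2\CC^5=\mathfrak{so}_5$ with $\mathfrak{sp}_4\simeq S^2\CC^4$. The element \eqref{eq:normal} acts on $\CC^4$ with eigenvalues $\pm i(a+b)/2$ and $\pm i(a-b)/2$, so its determinant is $(a^2-b^2)^2/16$. Hence $|\omega|^4-h$ is a multiple of the determinant of a symmetric $4\times4$ matrix.

In case (III), let $\lambda$ be the quartic relative invariant of the prehomogeneous space $(\GL_6,\bigwedge^3\CC^6)$; see \cite{Ki}. Up to a constant, it satisfies
\[
  \lambda(v_1\wedge v_2\wedge v_3+v_4\wedge v_5\wedge v_6)=\det(v_1,\dots,v_6)^2 .
\]
Identifying $\bigwedge^2W^*$ with $\bigwedge^3W$, we have an $\mathrm{SL}(W)$-equivariant isomorphism $(\omega,\eta)\mapsto\omega\wedge e_6+\eta$ onto $\bigwedge^3(W\oplus\CC e_6)$. For $\omega$ as in \eqref{eq:normal}, it sends $(\omega,\bar\omega)$ to
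\[
  e_{12}\wedge(ae_6+be_5)+e_{34}\wedge(ae_5+be_6),
\]
where $\lambda=(a^2-b^2)^2$. Hence $|\omega|^4-h$ corresponds to $\lambda$.
\end{ex}

\subsection{Proofs of the theorems}

We use the classification of isoparametric hypersurfaces with four principal curvatures, due to S.~Stolz \cite{St}, T.~Cecil, Q.-S.~Chi, and G.~Jensen \cite{CCJ}, S.~Immervoll \cite{Im}, and Chi \cite{Ch}. It says that such a hypersurface either belongs to the Clifford families of \cite{OT}, \cite{FKM}, or to one of two homogeneous families with multiplicities $\{2,2\}$ and $\{4,5\}$. In terms of polynomials (see \cite[\S\S3--4]{GT}), every Cartan--M\"unzner quartic is orthogonally equivalent to $\pm(|x|^4-2h)$, with $h$ as in (I), (II), or (III).

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $f$ be self-dual. By Corollary~\ref{cor:CM} and the classification, after an orthogonal change of coordinates we have $2f-|x|^4=\pm(|x|^4-2h)$ for some $h$ in the list. That is, $f=|x|^4-h$ or $f=h$. Conversely, these forms satisfy \eqref{eq:eikonal}, by Example~\ref{ex:h} and the symmetry $f\mapsto|x|^4-f$. So they are self-dual by Proposition~\ref{prop:eikonal}.

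Now let $f$ be irreducible over $\RR$. If $f$ satisfies \eqref{eq:LFE}, then it is self-dual by Proposition~\ref{prop:necessary}. If $f$ is self-dual, then $2f-|x|^4$ is a Cartan--M\"unzner quartic by Corollary~\ref{cor:CM}. The last condition implies \eqref{eq:LFE} by Proposition~\ref{prop:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sporadic}]
Let $h$ be as in (II) or (III). By Example~\ref{ex:h} and Propositions~\ref{prop:eikonal} and~\ref{prop:gamma}, it is self-dual and satisfies \eqref{eq:LFE}. By Proposition~\ref{prop:nonPV}, it is irreducible and is not a relative invariant of a prehomogeneous vector space.

Suppose that $h$ is equivalent to a Clifford quartic form of type $(p,q)$. By \cite[Introduction and \S4]{KS}, every Clifford quartic form with $p+q\leq4$ is a relative invariant of a prehomogeneous vector space. Hence $p+q\geq5$.

Let $C_k$ be the real algebra generated by $k$ anticommuting involutions. Choosing five of the $S_i$, we make $\RR^n$ a module over one of
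\[
  C_5\simeq M_2(\HH)^{\oplus2},\qquad C_4\otimes C_1\simeq M_2(\HH)^{\oplus2},\qquad C_3\otimes C_2\simeq M_4(\CC).
\]
All simple modules over these algebras have real dimension $8$. So $8$ divides $n$, which is impossible for $n=10$ or $20$.

The remaining forms in Theorem~\ref{mainthm} are the Clifford quartic forms of case (I) and the two forms of Example~\ref{ex:PV}.
\end{proof}

\begin{rem}
The functional equations of \cite{KS} are obtained by pulling back a quadratic form along a quadratic map whose general component is a nondegenerate quadratic form. The forms (II) and (III) are also pullbacks of quadratic forms, along $\kappa$ and $(\kappa,\kappa')$. However, the general components of these maps have rank $6$ in $10$ variables and rank $12$ in $20$ variables, so that method does not apply to them.
\end{rem}

\end{document}
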